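\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand\A{\mathrm{A}} \newcommand\Alt{\mathrm{Alt}} \newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}} \newcommand\Cos{\mathrm{Cos}}
\newcommand\Ga{\Gamma} \newcommand\La{\Lambda}
\newcommand\Sy{\mathrm{S}} \newcommand\Sym{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Cubic nonnormal Cayley graphs]{A short proof of the existence of cubic nonnormal Cayley graphs on $\A_{2^m-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Xia and Zhou proved that, for every $m\geqslant4$, the group $\A_{2^m-1}$ has a connected cubic nonnormal Cayley graph with automorphism group $\A_{2^m}$. We give a short proof that treats all $m$ at once, reduces the calculations to a few products of permutations of eight points, and does not use the classification of finite simple groups.
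\end{abstract}

\maketitle

\section{Introduction}

Groups and graphs are finite throughout, and graphs have no loops, multiple edges or orientations. Let $G$ be a group and let $S=S^{-1}$ be a set of nonidentity elements of $G$. Joining $g$ to $g'$ whenever $g'g^{-1}\in S$ turns $G$ into the \emph{Cayley graph} $\Cay(G,S)$. Right multiplication embeds $G$ in the automorphism group of this graph, and following Xu~\cite{Xu1998} one calls the graph \emph{normal} when this copy of $G$ is a normal subgroup. The automorphisms of $G$ that preserve $S$ form a further group of graph automorphisms, written $\Aut(G,S)$.

Few connected cubic Cayley graphs on nonabelian simple groups are known to be nonnormal. Among the arc-transitive ones there are just two, both on $\A_{47}$~\cite{XFWX2005,XFWX2007}. Feng, Lu and Xu~\cite[Problem~5.9]{FLX2008} asked whether there are infinitely many when arc-transitivity is not required. Chen, Xia and Zhou showed that there are, by proving the following theorem.

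\begin{theorem}\label{main}
\emph{(\cite[Theorem~1.3]{CXZ2018})} Let $m\geqslant4$ be an integer. Then some graph $\Ga_m$ has all of the following properties:
\begin{itemize}
\item[(a)] it is connected and cubic, and is a nonnormal Cayley graph on $\A_{2^m-1}$;
\item[(b)] it is isomorphic to $\Cay(\A_{2^m-1},S)$, where $S$ consists of three involutions and $\Aut(\A_{2^m-1},S)=1$;
\item[(c)] its full automorphism group is isomorphic to $\A_{2^m}$.
\end{itemize}
\end{theorem}

The proof in~\cite{CXZ2018} starts from the regular representation of $\mathrm{D}_8\times\mathrm{C}_2^{m-3}$ and two involutions, one normalizing this group and the other a subgroup of index $2$. That they generate $\A_{2^m}$ is deduced from the classification of doubly transitive groups, after separate orbit calculations for odd and even $m$. The equality $\Aut(\A_{2^m-1},S)=1$ is checked in four cases according to $m$ modulo $4$. The automorphism group is then found using~\cite{FPW2002,Guralnick1983,XFWX2005} and a bound on the degrees of modular representations of alternating groups. Constructions of the same kind have since been used in valency $4$, see~\cite{LZLY2026,SX2019,Xia2019}. The recent description of the automorphism groups in that valency~\cite[Theorem~3.1]{LZLY2026} also depends on the classification of finite simple groups, through~\cite{Guralnick1983}.

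Our purpose is to prove Theorem~\ref{main} more simply. We take from~\cite{CXZ2018} the starting point just described, the general form of the involutions and the coset graph. The argument differs in two ways.

First, we realize $\mathrm{C}_2^{m-3}$ as the group of even subsets of the vertices of an $(m-2)$-gon, with two reflections acting on it. A calculation on eight points, the same for every $m$, then leads directly to $3$-cycles. On the way we shrink supports by taking commutators, a device familiar from Barrington's theorem~\cite{Barrington1989} and from the theory of reversible circuits.

Second, we observe that a nonabelian vertex stabilizer of order at least $16$ forces a simple vertex-transitive group to be normal in the automorphism group of a connected cubic graph. This follows in a few lines from classical theorems of Tutte and Djokovi\'c, stated below as Theorem~\ref{stab}. Neither theorem uses the classification of finite simple groups. Apart from them we need only textbook facts about permutation groups, for which see~\cite{DM1996}.

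Section~2 defines $\Ga_m$, and Section~3 shows that it is connected. Section~4 determines its automorphism group and deduces Theorem~\ref{main}.

\section{Construction of $\Ga_m$}

Fix an integer $m\geqslant4$. Permutations act on the right, and $g^h=h^{-1}gh$. Let
\[
D=\langle s,t\mid s^2=t^2=(st)^4=1\rangle,\qquad u=(st)^2,\qquad E=\langle u,s\rangle.
\]
Thus $D$ is dihedral of order $8$, its center and its derived subgroup both equal $\langle u\rangle$, and $E$ is a four-group. In cycle notation we number the elements of $D$ as follows:
\[
\begin{array}{cccc|cccc}
1&u&s&su&t&tu&ts&tsu\\ \hline
1&2&3&4&5&6&7&8
\end{array}
\]
We shall use the permutations
\begin{align*}
\xi&=(3\,5)(4\,6)(7\,8),&\mu&=(1\,2)(3\,4)(5\,6)(7\,8),\\
\eta&=(2\,3)(6\,7),&\nu&=(1\,5)(2\,6)(3\,8)(4\,7)
\end{align*}
of $D$. Here $\xi$ is the automorphism exchanging $s$ and $t$, while $\mu$ and $\nu$ are the right multiplications by $u$ and $t$. The permutation $\eta$ restricts to the automorphism of $E$ exchanging $u$ and $s$, and $(td)^\eta=td^\eta$ for $d\in E$.

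Let $C$ be the additive group of vectors $c=(c_i)$ over $\mathbb{F}_2$ that have coordinates indexed by $\mathbb{Z}/(m-2)\mathbb{Z}$ and coordinate sum $0$. Write $e_i$ for the $i$th unit vector and put $w=e_0+e_1\in C$. The coordinate permutations
\[
\rho\colon e_i\mapsto e_{-i}\qquad\text{and}\qquad\tau\colon e_i\mapsto e_{1-i}
\]
act on $C$ and satisfy $\rho^2=\tau^2=1$. Note that $\rho$ preserves the coordinate $c_0$, that $\tau$ fixes $w$, and that $\rho\tau$ is the rotation $e_i\mapsto e_{i+1}$.

Put $H=D\times C$ and $K=E\times C$, so that $|H|=2^m$. We regard $D$ and $C$ as subgroups of $H$, and write $R(h)$ for right multiplication by $h$ on $H$. Define permutations $x$, $y$ and $z$ of $H$ by
\[
(d,c)^x=(d^\xi u^{c_0},c^\rho),\qquad
(d,c)^y=
\begin{cases}
(d^\eta,c^\tau)&\text{if $d\in E$,}\\
(d^\eta,c^\tau+w)&\text{if $d\in tE$,}
\end{cases}
\]
and $z=R(w)R(t)yR(t)$.

For $\pi\in\Sym(D)$ and $U\subseteq C$, let $\pi_U$ be the permutation of $H$ that sends $(d,c)$ to $(d^\pi,c)$ if $c\in U$, and fixes $(d,c)$ otherwise. Finally, write $\overline{U}=C\setminus U$ and $U_i=\{c\in C\mid c_i=0\}$.

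\begin{lemma}\label{basic}
The following hold:
\begin{itemize}
\item[(a)] $x$ normalizes $R(H)$, and $y$ normalizes $R(K)$;
\item[(b)] $yz=\alpha_C$, where $\alpha=(2\,3\,4)(6\,7\,8)$;
\item[(c)] $x$, $y$ and $z$ are involutions fixing $1$, and they send $u$ to $u$, $s$ and $su$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Since $c\mapsto u^{c_0}$ is a homomorphism into the center of $D$, the map $x$ is an automorphism of $H$. Also $(hk)^y=h^yk^y$ for $h\in H$ and $k\in K$, so $R(k)^y=R(k^y)$. This proves~(a), and shows that $y$ commutes with $R(w)$.

Consequently $yz=R(w)(yR(t))^2$. On first coordinates $yR(t)$ acts as
\[
\eta\nu=(1\,5)(2\,8\,3\,6\,4\,7),
\]
which exchanges $E$ and $tE$ and has square $\alpha$. Hence two applications of $yR(t)$ add $w$ exactly once, and send $(d,c)$ to $(d^\alpha,c+w)$. This proves~(b).

We have $x^2=1$ because $\xi$ fixes $u$ and $\rho$ preserves $c_0$, and $y^2=1$ because $\eta$ preserves $E$ and $\tau$ fixes $w$. Then $z^2=1$, as $z$ is the product of the commuting involutions $R(w)$ and $y^{R(t)}$. The images of $1$ and $u$ are read off from the definitions and from $z=y\alpha_C$. They show that $y,z\neq1$, and $x\neq1$ since $s^x=t$.
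\end{proof}

\begin{lemma}\label{even}
The permutations $x$, $y$, $z$ and $R(h)$, for $h\in H$, are even.
\end{lemma}

\begin{proof}
Every $\pi_C$ is even because $|C|$ is even. Likewise, because $|E|$ is even, a permutation of $H$ is even if it fixes the first coordinate $d$ and permutes the second in a way that depends only on $dE$. Each of $y$ and $R(h)$ is a product of two permutations of these kinds. The permutation $x$ is such a product multiplied by $\mu_{\overline{U_0}}$, which is even because $\mu$ is. Finally, $z\in\langle y,R(H)\rangle$.
\end{proof}

Let $L$ be a subgroup of a group $X$, and let $T\subseteq X\setminus L$ be an inverse-closed union of double cosets of $L$. The \emph{coset graph} $\Cos(X,L,T)$ has the right cosets of $L$ as vertices, with $Lg$ adjacent to $Lg'$ when $g'g^{-1}\in T$. Right multiplication gives a vertex-transitive action of $X$ on this graph, and the graph is connected exactly when $L$ and $T$ generate $X$. By the two lemmas above, this applies to the following data.

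\begin{construction}
With $H$, $x$ and $y$ as above, set
\[
X=\Alt(H),\qquad T=R(H)\{x,y\}R(H),\qquad\Ga_m=\Cos(X,R(H),T).
\]
\end{construction}

\section{Connectivity of $\Ga_m$}

Let $Y=\langle x,y,R(H)\rangle$. We have to show that $Y=X$. For $U\subseteq C$, consider the group
\[
\La(U)=\{\pi\in\Sym(D)\mid\pi_U\in Y\},
\]
and call $U$ \emph{full} if $\La(U)\geqslant\Alt(D)$. We shall prove that $U_1$ is full, deduce that $\{0\}$ is full, and conclude from this that $Y=X$. Two observations will be used repeatedly.
\begin{itemize}
\item[(I)] If $\pi_U\pi'_{\overline{U}}\in Y$, then $\pi$ normalizes $\La(U)$. If in addition $\pi$ and $\pi'$ have coprime orders, then $\pi\in\La(U)$.
\item[(II)] $\La(U_i)\leqslant\La(C)$ for $i\in\{0,1\}$.
\end{itemize}
The two parts of~(I) follow by conjugating with the given element and by taking a suitable power of it. For~(II), note that $U_i+w=\overline{U_i}$, so that $\pi_C=\pi_{U_i}(\pi_{U_i})^{R(w)}$.

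\begin{lemma}\label{half}
$U_1$ is full.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(b), $Y$ contains $\alpha_C$ and $(\alpha_C)^x=\beta_{U_0}\gamma_{\overline{U_0}}$, where
\[
\beta=\alpha^\xi=(2\,5\,6)(4\,8\,7),\qquad\gamma=\beta^\mu=(1\,6\,5)(3\,7\,8).
\]
The product of these two elements is $(\alpha\beta)_{U_0}(\alpha\gamma)_{\overline{U_0}}$, and
\[
\alpha\beta=(2\,3\,8)(4\,5\,6),\qquad\alpha\gamma=(1\,6\,8\,5)(2\,7\,3\,4)
\]
have orders $3$ and $4$. By~(I), $\La(U_0)$ contains $\alpha\beta$ and is normalized by $\alpha$ and $\beta$. It therefore contains $(\alpha\beta)^{\beta\alpha\beta}=\alpha^{-1}$, and hence also $\beta$. Thus $\alpha_{U_0}\in Y$, and $\beta_C\in Y$ by~(II).

Now $y$ maps $E\times U_0$ onto $E\times U_1$ and maps $tE\times U_0$ onto $tE\times\overline{U_1}$, while $\eta$ inverts each of the two $3$-cycles of $\alpha$. So $Y$ contains
\begin{equation}\label{split}
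(\alpha_{U_0}^{-1})^y=(2\,3\,4)_{U_1}(6\,7\,8)_{\overline{U_1}}.
\end{equation}
Multiply this element by $\beta_C$. Since
\[
(2\,3\,4)\beta=(2\,3\,8\,7\,4\,5\,6),\qquad(6\,7\,8)\beta=(2\,5\,6\,4\,8)
\]
have orders $7$ and $5$, it follows from~(I) that $\La(U_1)$ contains a $7$-cycle.

The normalizer of $\La(U_1)$ in $\Sym(D)$ contains this $7$-cycle and, by~(I) applied to $R(D)$, all right multiplications of $D$. Hence it is doubly transitive. By~(I) and~\eqref{split} it also contains a $3$-cycle, so it contains $\Alt(D)$. Therefore $\La(U_1)\cap\Alt(D)$ is a nontrivial normal subgroup of the simple group $\Alt(D)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{point}
$\{0\}$ is full.
\end{lemma}

\begin{proof}
By Lemma~\ref{half} and~(II), $C$ is full. By~(I), then, $\Alt(D)$ normalizes every $\La(U)$. So $U$ is full as soon as $\La(U)$ contains one nontrivial even permutation. The identities
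\[
(\mu_U)^x=\mu_{U^\rho},\qquad\bigl((2\,3\,4)_U\bigr)^y=(3\,2\,4)_{U^\tau},\qquad[\pi_U,\pi'_V]=[\pi,\pi']_{U\cap V}
\]
now show that if $U$ and $V$ are full, then so are $U^\rho$, $U^\tau$ and $U\cap V$. As $U_1$ is full and $U_i^{\rho\tau}=U_{i+1}$, all the sets $U_i$ are full. Their intersection is $\{0\}$.
\end{proof}

\begin{lemma}\label{generate}
$Y=X$, and so $\Ga_m$ is connected.
\end{lemma}

\begin{proof}
For $\Delta\subseteq H$, regard $\Alt(\Delta)$ as fixing every point outside $\Delta$. By Lemma~\ref{point}, we may choose $\Delta\supseteq D\times\{0\}$ maximal subject to $\Alt(\Delta)\leqslant Y$. The alternating groups on two intersecting sets, each of size at least $3$, generate the alternating group on the union. Hence $\Delta^g=\Delta$ whenever $g\in Y$ and $\Delta^g$ meets $\Delta$.

Since $1\in\Delta$, this applies to $x$, to $y$ and to $R(h)$ for each $h\in\Delta$. Thus $\Delta$ is a subgroup $D\times B$ of $H$, where $B\leqslant C$ is invariant under $\rho$ and $\tau$. From $(t,0)^y=(t,w)$ we get $w\in B$. So $B$ contains all the rotations $e_i+e_{i+1}$ of $w$, and these span $C$. Hence $\Delta=H$, and $Y=X$ by Lemma~\ref{even}.
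\end{proof}

\section{Proof of Theorem~\ref{main}}

Being simple, $X$ acts faithfully on $\Ga_m$, and we regard it as a subgroup of $\Aut(\Ga_m)$. Let $G\cong\A_{2^m-1}$ be the stabilizer in $X$ of the point $1\in H$, and let $S=\{x,y,z\}$. By Lemmas~\ref{basic}(c) and~\ref{even}, $S$ consists of three distinct involutions of $G$. The first lemma is proved as in~\cite{CXZ2018}.

\begin{lemma}\label{cayley}
The map $g\mapsto R(H)g$ is an isomorphism from $\Cay(G,S)$ to $\Ga_m$. In particular, $\Ga_m$ is cubic and $S$ generates $G$.
\end{lemma}

\begin{proof}
As $R(H)$ is regular on $H$, each of its right cosets in $X$ contains exactly one element of $G$. So the map is a bijection. Lemma~\ref{basic}(a) and $H=K\cup Kt$ give
\[
T=R(H)x\cup R(H)y\cup R(H)yR(t)=R(H)S.
\]
Hence $T\cap G=S$, and the map is an isomorphism. Finally, $S$ generates $G$ because $\Ga_m$ is connected.
\end{proof}

To find the automorphism group we use the following two results on vertex stabilizers.

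\begin{theorem}\label{stab}
Let $\Ga$ be a connected cubic vertex-transitive graph, let $v$ be a vertex, and let $A=\Aut(\Ga)$.
\begin{itemize}
\item[(a)] \emph{(Tutte~\cite{Tutte1947,Tutte1959})} If $\Ga$ is arc-transitive, then $|A_v|$ divides $48$.
\item[(b)] \emph{(Djokovi\'c~\cite{Djokovic1980})} Otherwise, $A_v$ is a $2$-group of nilpotency class at most $2$.
\end{itemize}
\end{theorem}

Djokovi\'c states his theorem for amalgams of degree $(4,2)$. When $|A_v|>2$, the relevant amalgam consists of the stabilizers of two edges at $v$, one fixed by $A_v$ and one not. The formulation for graphs given in~(b) is recorded in~\cite[Lemma~2.5]{BSS2026}.

\begin{lemma}\label{normal}
Let $\Ga$ be a connected cubic graph, and let $M$ be a nonabelian simple vertex-transitive subgroup of $A=\Aut(\Ga)$. If a vertex stabilizer $M_v$ is nonabelian of order at least $16$, then $M$ is normal in $A$.
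\end{lemma}

\begin{proof}
By vertex-transitivity, $A=A_vM$. If $\Ga$ is arc-transitive, then $|A:M|=|A_v:M_v|\leqslant3$ by Theorem~\ref{stab}(a). Since $M$ has no nontrivial homomorphism to $\Sy_3$, it is the kernel of the action of $A$ on the cosets of $M$.

Otherwise, choose $g\neq1$ in the derived subgroup of $M_v$. By Theorem~\ref{stab}(b), $g$ is central in $A_v$. As $A=A_vM$, the conjugates of $g$ under $A$ are its conjugates under $M$. These generate the simple group $M$, which is therefore normal in $A$.
\end{proof}

\begin{lemma}\label{aut}
$\Aut(\Ga_m)=X$.
\end{lemma}

\begin{proof}
Let $A=\Aut(\Ga_m)$ and let $v$ be the vertex $R(H)$, so that $X_v=R(H)$. It suffices to show that each $a\in A_v$ lies in $R(H)$. By Lemma~\ref{normal}, $a$ normalizes $X=\Alt(H)$. As $|H|>6$, there is $\sigma\in\Sym(H)$ with $g^a=g^\sigma$ for all $g\in X$. After multiplying $a$ by an element of $R(H)$, we may assume that $\sigma$ fixes $1$. We show that then $a=1$.

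Now $\sigma$ normalizes $G$, and $a$ sends the vertex $R(H)g$ to $R(H)g^\sigma$ for each $g\in G$. Since $a$ permutes the neighbors of $v$, Lemma~\ref{cayley} gives $S^\sigma=S$. Moreover, $\sigma$ normalizes $X_v=R(H)$, whose derived subgroup is $\{1,R(u)\}$. So $\sigma$ commutes with $R(u)$, and therefore fixes the point $u$. As $x$ is the only element of $S$ that fixes $u$, we obtain $x^\sigma=x$.

Suppose that $\sigma$ exchanges $y$ and $z$. Then Lemma~\ref{basic}(c) gives
\[
s^\sigma=u^{y\sigma}=u^{\sigma z}=su,\qquad\text{and so}\qquad t^\sigma=s^{x\sigma}=s^{\sigma x}=tu.
\]
On the other hand, $\sigma$ inverts $yz=\alpha_C$, and so preserves its set of fixed points. This is a contradiction, because $\alpha$ fixes $t$ and moves $tu$. Hence $\sigma$ centralizes $\langle S\rangle=G$, and $a$ fixes every vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{generate} and~\ref{cayley}, $\Ga_m\cong\Cay(G,S)$ is connected and cubic, where $G\cong\A_{2^m-1}$ and $S$ consists of three involutions. By Lemma~\ref{aut}, its automorphism group is $X\cong\A_{2^m}$. The only point of $H$ fixed by $G$ is $1$, so $G$ is its own normalizer in $X$. In particular, the Cayley graph is nonnormal. Finally, an element of $\Aut(G,S)$ acts as a graph automorphism that normalizes $G$ and fixes a vertex. It therefore lies in the vertex-regular group $G$, and is trivial.
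\end{proof}

\end{document}
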